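\documentclass[11pt,letterpaper]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\remark}[1][Remark]{\vspace{1ex}\noindent\textbf{#1: }}
\newcommand{\bpf}[1][Proof]{{\noindent{\sc #1: }}}
\newcommand{\epf}{{\hspace{4ex}$\Box$\smallskip}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cat}{{:}}

\title{An Exact Test for Uniqueness of Stationary Solutions of
Stochastic Differential Equations with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

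\begin{abstract}
Consider an It\^o equation whose drift depends on the infinite past.
Bakhtin and Mattingly proved that its stationary solution is unique if the
difference between the drifts produced by two pasts is square integrable in
time along a set of futures of positive probability. We determine exactly how
fast this integral may be allowed to diverge. A bound $N(T)$ for the integral
over $[0,T]$ gives uniqueness if
$\int_0^\infty\exp\{B(N(t))-N(t)/2\}\,dt=\infty$ almost surely, where $B$ is a
Brownian motion. For every other $N$ we construct a continuous drift with two
stationary solutions. In particular the memory kernel $c/t$ is admissible if
and only if $c\le2$, and $N(T)=2\log T+\beta\sqrt{\log T\,\log\log\log T}$ is
admissible if and only if $\beta\le4$. The argument also extends the
asymptotic coupling criterion for Markov processes.
\end{abstract}

\section{Introduction}

We study stationary solutions of the equation
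\begin{equation}\label{sde}
 dX(t)=a(\pi_tX)\,dt+dW(t)
\end{equation}
in $\R^d$. The noise $W$ is a two-sided standard Wiener process, and
$\pi_tX=(X(t+s))_{s\le0}$ is the history of the solution at time $t$. The drift
$a$ is a Borel function on the space $C^-$ of continuous paths on
$(-\infty,0]$. Continue two histories by the same future, and let $D(t)$ be the
difference of the two drifts at time $t$. We ask how slowly $D$ can decay
before a second stationary solution may appear.

The subject begins with It\^o and Nisio \cite{IN}. Building on \cite{EMS,Bak},
Bakhtin and Mattingly \cite[Theorem 2]{BM} proved uniqueness when
$|D(t)|^2\le\K(t)$ for an integrable kernel $\K$. Their bound is needed only
for typical pasts and for a set of futures of positive probability, which is
what makes it usable for nonlinear stochastic PDEs. By Girsanov's theorem the
two laws of the infinite future are then not singular. Absolute continuity on
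the infinite future is also the basis of the asymptotic coupling criteria
\cite{HMS,KS,Sch}, of later work on equations with infinite memory
\cite{BWY,HMN}, and, in discrete time, of the $\ell^2$ criterion \cite{JO} and
its almost sure versions \cite{GGT18,GGT25}.

For chains on a finite alphabet some criteria of another kind are known. They
are due to Berbee \cite{Ber}, to Johansson, \"Oberg and Pollicott \cite{JOP},
and to Berger, Conache, Johansson and \"Oberg \cite{BCJO}. The last of these
lets the sum of the squared variations diverge logarithmically. All three need
bounds for every past and every future, so they do not contain a statement of
the type proved in \cite{BM}. Chains with several stationary laws were
constructed in \cite{BK}, and with variations in $\ell^{2+\eps}$ in \cite{BHS}.

We keep the setting of \cite{BM} and replace the integrability of $\K$ by a
necessary and sufficient condition. Sufficiency rests on one observation.
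Given its past, an ergodic process can imitate a different ergodic process only
for a time of finite mean. It follows that the Girsanov density between two
distinct ergodic solutions is integrable in time. The observation is a relative
of Kac's lemma on return times \cite{Kac}, and the resulting criterion can be
read as a pathwise form of Berbee's condition. For necessity we build a drift
which broadcasts the sign of the remote past as a weak signal and detects this
signal by a sequential test, in the spirit of the tests of power one of Robbins
and Siegmund \cite{RS}.

Section \ref{sec:main} states the results and Section \ref{sec:slow} analyzes
the condition. Sections \ref{sec:unique} and \ref{sec:two} prove sufficiency
and necessity. We finish with an example and with a version for Markov
processes.

\section{Definitions and Main Results}\label{sec:main}

Our notation is that of \cite{BM}. The spaces $C$, $C^-$ and $C^+$ consist of
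continuous $\R^d$-valued paths on $\R$, $(-\infty,0]$ and $[0,\infty)$, with
the topology of locally uniform convergence. The restriction of a path to
$[0,\infty)$ is $\pi_+$. A past $x$ and a future $y$ with $x(0)=y(0)$ combine
into a path $x\cat y\in C$. For $\rho>0$, the space $C^-_\rho$ consists of the
pasts with $\|x\|_\rho=\sup_{t\le0}|x(t)|/(1+|t|^\rho)<\infty$.

\remark[Stationary Solutions]A \textsc{stationary solution} is a law $Q$ of a
pair $(X,W)$ with three properties: \eqref{sde} holds on $\R$; the increments
of $W$ after any time are independent of $X$ and of the increments of $W$
before that time; and $(X,dW)$ is stationary. Since $X$ determines $W$, we
identify $Q$ with the law of $X$. For $\G\subset C$ we call $Q$
\textsc{$\G$-valued} if $Q\{X\in\G\}=1$.

Let $P_x$ be the conditional law of $\pi_+X$ given $\pi_0X=x$. As in
\cite[Section 4.2]{BM}, we use that for almost every $x$ the law $P_x$ is
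equivalent on each finite interval to Wiener measure started at $x(0)$. We make
this part of the notion of a stationary solution. By \cite[Theorem 7.7]{LS} it
holds, with the Girsanov density, exactly when
$\int_0^T|a(\pi_t(x\cat y))|^2dt<\infty$ for all $T$, almost surely under both
measures. So it is automatic if $a$ is continuous on $C^-$, or if $a$ is
bounded on bounded subsets of a space $C_\rho^-$ which carries the solution.
Some such requirement is needed even without memory: the drift $1/x(0)-x(0)$
has a stationary process on each half-line. The requirement implies that the
law of $X(0)$ is equivalent to Lebesgue measure.

\remark[The Girsanov Density]For $x_1(0)=x_2(0)=y(0)$ put
\[
 D(t)=a\big(\pi_t(x_2\cat y)\big)-a\big(\pi_t(x_1\cat y)\big).
\]
If $x_1$ and $x_2$ have the property above, the density of $P_{x_2}$ with
respect to $P_{x_1}$ on $[0,t]$ is
\begin{equation}\label{Z}
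 Z_t=\exp\Big\{\int_0^t\langle D(s),dW(s)\rangle-\frac12\int_0^t|D(s)|^2ds\Big\},
\end{equation}
where $W$ is the driving noise under $P_{x_1}$.

\remark[Slow Functions]Let $B$ be a standard real Brownian motion. A
nondecreasing function $N:[0,\infty)\to[0,\infty)$ is \textsc{slow} if
\begin{equation}\label{test}
 \int_0^\infty\exp\Big\{B(N(t))-\frac12N(t)\Big\}\,dt=\infty
 \quad\text{almost surely},
\end{equation}
and \textsc{fast} otherwise.

Here are the main results. Bounded functions are slow, and
\cite[Theorem 2]{BM} is the case of bounded $N_n$ in the first of them.

\begin{theorem}\label{thm:unique}
Let $\A_n\subset C^-$ and $\B_n\subset C^+$ be increasing sequences of Borel
sets with unions $\A_\infty$ and $\B_\infty$, and let $\G\subset C$ be a Borel
set. Assume the following.
\begin{enumerate}
\item Every $\G$-valued stationary solution $Q$ satisfies
$Q\{\pi_0X\in\A_\infty\}=1$ and $Q\{\pi_+X\in\B_\infty\}>0$.
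\item For every $n$ there is a slow function $N_n$ such that
\begin{equation}\label{growth}
 \sup_{T\ge0}\Big(\int_0^T|D(t)|^2dt-N_n(T)\Big)<\infty
\end{equation}
whenever $x_1,x_2\in\A_n$, $y\in\B_n$ and $x_1(0)=x_2(0)=y(0)$.
\end{enumerate}
Then \eqref{sde} has at most one $\G$-valued stationary solution.
\end{theorem}

No fast function can be admitted. This is so even if the bound on $D$ is
pointwise, the drift is continuous, and $\B_\infty$ has full probability.

\begin{theorem}\label{thm:two}
Let $d\ge1$, and let $\K:[0,\infty)\to[0,\infty)$ be a nonincreasing function
such that $\int_0^T\K$ is fast. There is a drift $a$ with the following
properties.
\begin{enumerate}
\item It is continuous on $C^-$ and satisfies
$|a(x)|\le\mathrm{const}\,(1+\max_{[-3,0]}|x|)$. Every past gives rise to a
unique global strong solution. If $\K(t)=O(t^{-2\alpha})$, then $a$ is
Lipschitz on bounded subsets of $C^-_\rho$ for $0<\rho<\alpha$.
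\item Equation \eqref{sde} has two distinct ergodic stationary solutions $Q_+$
and $Q_-$. Their pasts lie in every $C_\rho^-$.
\item There are increasing sequences of Borel sets $\A_n$ and $\B_n$, whose
unions have full probability under both $Q_+$ and $Q_-$, and bounded functions
$\K_n$ equal to $\K$ outside a finite interval, such that
\[
 |D(t)|^2\le\K_n(t),\qquad t\ge0,
\]
whenever $x_1,x_2\in\A_n$, $y\in\B_n$ and $x_1(0)=x_2(0)=y(0)$.
\end{enumerate}
Moreover, for every fast function $N$ there is such a kernel $\K$ with
$\int_0^T\K\le N(T)+1$ for all $T$.
\end{theorem}

Take for $\G$ the set of paths whose empirical laws converge to $Q_+$ or to
$Q_-$. The $\G$-valued stationary solutions are then the mixtures of these two.
Hence, for any nondecreasing $N$, \emph{the statement of Theorem
\ref{thm:unique} with $N_n=N$ is true if and only if $N$ is slow.} The next
theorem makes the condition explicit.

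\begin{theorem}\label{thm:explicit}
\begin{enumerate}
\item If $\liminf_{T\to\infty}(N(T)-2\log T)/\sqrt{\log T}<\infty$, then $N$ is
slow.
\item Let $N$ be continuous, and suppose that
$\psi(T)=(N(T)-2\log T)/(2\sqrt{N(T)})$ is positive and nondecreasing for large
$T$. Then $N$ is slow if and only if
\[
 \int^\infty\psi(T)\,e^{-\psi(T)^2/2}\,\frac{dN(T)}{N(T)}=\infty .
\]
\item A function equal to $c\log T+O(1)$ for large $T$ is slow if and only if
$c\le2$. A function equal to $2\log T+\beta\sqrt{\log T\,\log\log\log T}$ for
large $T$ is slow if and only if $\beta\le4$.
\end{enumerate}
\end{theorem}

\remark These thresholds belong to the hypothesis of \cite{BM}, which places no
restriction on atypical futures. A bound for every future is a much stronger
hypothesis, under which Hellinger estimates such as those in \cite{BCJO} become
available. That is a different problem, and we do not treat it.

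\section{Properties of Slow Functions}\label{sec:slow}

Write $L(v)=B(v)-v/2$ and $\ph(v)=(1+v)^{1/3}$. We use two facts about Brownian
motion. First, $\ph'$ is square integrable. By the Cameron--Martin theorem the
laws of $L$ and $L+\gamma(\ph-1)$ on $[0,\infty)$ are therefore equivalent for
every $\gamma\in\R$. Second, there is almost surely a finite $K$ such that
\begin{equation}\label{incr}
 |B(w)-B(v)|\le K\ph(v)+\tfrac14(w-v),\qquad0\le v\le w.
\end{equation}
Indeed, $\sup_{w\ge j}(|B(w)-B(j)|-\frac14(w-j))$ exceeds $z$ with probability
at most $2e^{-z/2}$. By the Borel--Cantelli lemma it is at most $\ph(j)$ for
all large integers $j$, and we take $j=\lfloor v\rfloor$.

\begin{lemma}\label{l:dichotomy}
If $N$ is slow, then almost surely
\begin{equation}\label{S}
 \limsup_{t\to\infty}\big[\log t+L(N(t))-\gamma\ph(N(t))\big]=+\infty
 \quad\text{for all }\gamma,
\end{equation}
and almost surely $\int_0^\infty e^{L(A(t))}dt=\infty$ simultaneously for all
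nondecreasing $A\ge0$ with $\sup(A-N)<\infty$. If $N$ is fast, then almost
surely
\begin{equation}\label{F}
 \lim_{t\to\infty}\big[\log t+L(N(t))+\gamma\ph(N(t))\big]=-\infty
 \quad\text{for all }\gamma,
\end{equation}
and $N(t)\ge\log t$ for large $t$.
\end{lemma}

\bpf We first show that one of \eqref{S} and \eqref{F} holds almost surely. For
bounded $N$ it is \eqref{S}. For unbounded $N$ the event
$\{\log t+L(N(t))\to-\infty\}$ is a tail event of the increments of $B$, so its
probability is $0$ or $1$. By Cameron--Martin this probability does not change
when an integer multiple of $\ph(N(t))$ is added. Since $\ph(N(t))\to\infty$,
the value $0$ gives \eqref{S} and the value $1$ gives \eqref{F}.

Suppose \eqref{S} holds. Then it also holds with $L(c+\cdot)-L(c)$ in place of
$L$, for every integer $c\ge0$. If $A\le N+c$, then \eqref{incr} gives
\[
 \int_0^Te^{L(A(t))}dt\ge T\exp\big\{L(N(T)+c)-K\ph(N(T)+c)\big\},
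\]
and the right side is unbounded. Taking $A=N$ shows that $N$ is slow.

Suppose \eqref{F} holds. Whenever $N(t)<\log t$, the variable $\log t+L(N(t))$
is positive with probability at least $\frac12$. Hence $N(t)\ge\log t$ for
large $t$. Then $e^{L(N(t))}\le t^{-1}\exp\{-(\log t)^{1/3}\}$ for large $t$.
This is integrable, so $N$ is fast. \epf

In particular, a bounded change of $N$ does not affect slowness.

\bpf[Proof of Theorem \ref{thm:explicit}] The inequality $\log t+L(N(t))>0$
means $B(N(t))>\psi(t)\sqrt{N(t)}$. In part 1 its probability stays away from
zero along a sequence $t_i\to\infty$, which excludes \eqref{F}.

By Lemma \ref{l:dichotomy}, $N$ is slow exactly when this inequality holds for
arbitrarily large $t$ almost surely. In part 2 the function $N$ is eventually
strictly increasing and tends to infinity, so $\psi$ is a function of $v=N(t)$.
The claim is then the Kolmogorov--Petrovsky test, see \cite{SN}: for positive
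nondecreasing $\psi$, the inequality $B(v)>\psi(v)\sqrt v$ holds for
arbitrarily large $v$ with probability one or zero according as
$\int^\infty\psi e^{-\psi^2/2}dv/v$ diverges or converges.

In part 3 the cases $c\le2$ and $\beta\le0$ follow from part 1, and the case
$c>2$ follows from $B(v)/v\to0$. For $\beta>0$ put $w=\log\log T$. Then $\psi$
is eventually increasing, $\psi^2/2=\frac{\beta^2}{16}\log w+o(1)$ and
$dN/N\sim dw$. The integral $\int^\infty\sqrt{\log w}\,w^{-\beta^2/16}dw$
diverges exactly when $\beta\le4$. \epf

The next lemma is the last assertion of Theorem \ref{thm:two}.

\begin{lemma}\label{l:concave}
If $N$ is fast, there is a nonincreasing $\K$ with values in $[0,1]$ such that
$\tilde N(T)=\int_0^T\K$ is fast and $\tilde N\le N+1$.
\end{lemma}

\bpf Let $J(v)<\infty$ be the Lebesgue measure of $\{t:N(t)\le v\}$. The
function $\tilde J(v)=\int_0^v(1+J(w+1))\,dw$ is convex with slope at least
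$1$. Let $\tilde N$ be its inverse and $\K$ the right derivative of $\tilde N$.
Since $\tilde J(N(t)+1)\ge J(N(t))\ge t$, we have $\tilde N\le N+1$. Also
\[
 \int_0^\infty e^{L(\tilde N(t))}dt=\int_0^\infty e^{L(v)}dv
 +\int_0^\infty\!\int_{(N(t)-1)\vee0}^\infty e^{L(v)}\,dv\,dt .
\]
The first term is finite. By \eqref{incr} the inner integral in the second is
at most a constant times $\exp\{L(N(t))+K\ph(N(t))\}$. This is integrable by
\eqref{F} and the bound $N(t)\ge\log t$. \epf

\section{Uniqueness of Stationary Solutions}\label{sec:unique}

Theorem \ref{thm:unique} is a consequence of the following statement, which
assumes nothing about the decay of memory. We derive Theorem \ref{thm:unique}
from it first and prove it afterwards.

\begin{theorem}\label{thm:density}
Let $Q_1\ne Q_2$ be ergodic stationary solutions of \eqref{sde}. There are
Borel sets $\Rs_i\subset C^-$ with $Q_i\{\pi_0X\in\Rs_i\}=1$ such that
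\[
 \int_0^\infty Z_t\,dt<\infty\qquad P_{x_1}\text{-almost surely}
\]
whenever $x_1\in\Rs_1$, $x_2\in\Rs_2$ and $x_1(0)=x_2(0)$.
\end{theorem}

\bpf[Proof of Theorem \ref{thm:unique}] Up to null sets, shift-invariant events
are determined by the past. Conditioning on them does not change the laws
$P_x$. Hence almost every ergodic component of a $\G$-valued stationary
solution is again a $\G$-valued stationary solution. It suffices to rule out
two distinct ergodic ones, $Q_1$ and $Q_2$.

The pasts $x\in\Rs_1\cap\A_\infty$ with $P_x(\B_\infty)>0$ have positive
$Q_1$-probability. Their endpoints $x(0)$ therefore form an analytic set of
positive Lebesgue measure. The endpoints of the pasts in $\Rs_2\cap\A_\infty$
form a set of full Lebesgue measure. So there are $n$ and
$x_i\in\Rs_i\cap\A_n$ with $x_1(0)=x_2(0)$ and $P_{x_1}(\B_n)>0$.

Put $A(t)=\int_0^t|D|^2$. By the Dambis--Dubins--Schwarz theorem, \eqref{Z}
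reads $Z_t=e^{L(A(t))}$ for a Brownian motion $B$ on an extension of the
probability space. On $\B_n$ we have $\sup(A-N_n)<\infty$. Lemma
\ref{l:dichotomy} gives $\int_0^\infty Z_t\,dt=\infty$ almost surely on $\B_n$,
which contradicts Theorem \ref{thm:density}. \epf

The only ergodic input to Theorem \ref{thm:density} is the next lemma. The
conditioning matters, because the unconditional mean can be infinite.

\begin{lemma}\label{l:kac}
Let $(\zeta_t)_{t\in\R}$ be a bounded, measurable, stationary and ergodic
process with $\E\zeta_0<0$. Let $\F$ be a $\sigma$-algebra for which all the
variables $\int_{-u}^0\zeta_s\,ds$, $u\ge0$, are measurable. For $c>0$ put
$\tau_c=\inf\{t\ge0:\int_0^t\zeta_s\,ds\le-c\}$. Then
$\E[\tau_c\,|\,\F]<\infty$ almost surely.
\end{lemma}

\bpf Fix $0<\eta<-\E\zeta_0$. By the ergodic theorem the events
\[
 G_K=\Big\{\int_{-u}^0\zeta_s\,ds\le K-\eta u\ \text{ for all }u\ge0\Big\}\in\F
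\]
increase to an event of probability one as $K\to\infty$. Let $I$ be the set of
$t\ge0$ such that the shifted process $(\zeta_{s-t})_{s\in\R}$ belongs to
$G_K\cap\{\tau_c>t\}$. If $t<t'$ both lie in $I$, then
\[
 -c<\int_{-t'}^{-t}\zeta_s\,ds\le K-\eta(t'-t).
\]
The first inequality comes from $t'\in I$ and the second from $t\in I$. Thus
$I$ has diameter at most $(K+c)/\eta$. By stationarity,
\[
 \E[\tau_c;G_K]=\int_0^\infty\PP(G_K\cap\{\tau_c>t\})\,dt
 =\E\,\mathrm{Leb}(I)\le\frac{K+c}\eta .
\]
So $\E[\tau_c\,|\,\F]$ is almost surely finite on every $G_K$. \epf

\bpf[Proof of Theorem \ref{thm:density}] Since $Q_1\neq Q_2$, there is a
bounded Borel function $f$ on $C^-$ which depends only on a finite segment
$[-R,0]$ and satisfies $\E_{Q_2}f(\pi_0X)<0<\E_{Q_1}f(\pi_0X)$. The stopping
times
\[
 \sigma_c=\inf\Big\{t\ge R:\int_R^tf(\pi_sX)\,ds\le-c\Big\},\qquad c=1,2,\dots,
\]
depend only on the future $\pi_+X$. With $\zeta_t=f(\pi_tX)$ we have
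$\sigma_c\le\tau_{c+R\sup|f|}$. By Lemma \ref{l:kac}, for $Q_2$-almost every
past $x$ all the $\sigma_c$ have finite mean under $P_x$. By the ergodic
theorem, for $Q_1$-almost every past $x$ it is $P_x$-almost surely true that
some $\sigma_c$ is infinite. Let $\Rs_2$ and $\Rs_1$ be Borel sets of full
measure on which these properties hold and on which $P_x$ has the Girsanov
density. For $x_i\in\Rs_i$ with a common endpoint,
\[
 \E_{P_{x_1}}\int_0^{\sigma_c}Z_t\,dt
 =\int_0^\infty P_{x_2}\{\sigma_c>t\}\,dt<\infty .
\]
Thus $P_{x_1}$-almost surely all the integrals $\int_0^{\sigma_c}Z_t\,dt$ are
finite, and one of them extends over $[0,\infty)$. \epf

\section{Equations with Two Stationary Solutions}\label{sec:two}

This section proves Theorem \ref{thm:two}. We may take $d=1$, since further
coordinates can be independent Ornstein--Uhlenbeck processes. We may also
assume that $\K\le1$ and $\K(t)\to0$. Indeed, if $\K(t)\to0$ we replace $\K$ by
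$\K\wedge1$, and otherwise by $\K(t)\wedge1\wedge(3/t)$. In both cases
$N(T)=\int_0^T\K$ remains fast.

The drift will be $-X+g+p$. The weak \emph{signal} $g$ reports the sign that
the path had in the past. Suppose the path seems to have left the positive
phase at time $r$. We call such an $r$ a \emph{wall}. A likelihood ratio test
then looks for a positive signal coming from before $r$. If it finds one, the
strong \emph{push} $p$ drives the path back. A typical future of the negative
phase contains no such signal. Along it the test eventually falls silent, and
only $g$ remembers the past. To keep the drift continuous, an old wall is
allowed to push only when $|X|$ has recently been large.

\subsection{The Signal}

Define
\begin{gather*}
 \ell(t)=\int_0^t\ph(N(s))^{-2}ds,\qquad
 k(t)=\int_0^1\K\big(t+\ell(t)+s\big)^{1/2}ds,\qquad V(t)=\int_0^tk^2,\\
 \eps(t)=\frac{e^{-\ph(N(t))}}{1+t},\qquad\lambda(t)=\sqrt{\log(2+t)} .
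\end{gather*}
The function $\ell$ is increasing, concave and $1$-Lipschitz, and
\begin{equation}\label{ell}
 t\ge\ell(t)\ge t\,\ph(N(t))^{-2}\ge t(1+t)^{-2/3}.
\end{equation}
The function $k$ is Lipschitz and decreases from $k(0)\le1$ to $0$, so $k'$ is
square integrable. Moreover
\begin{equation}\label{k}
 \K\big(t+\ell(t)+1\big)\le k(t)^2\le\K\big(t+\ell(t)\big).
\end{equation}
Hence $V\le N$, and
\begin{equation}\label{V}
 V(T)\ge\int_0^T\K\big(t+\ell(t)+1\big)\big(1+\ell'(t)\big)dt-\int_0^T\K\ell'
 \ge N(T)-3\ph(N(T)).
\end{equation}
Integrals of $k$ against a continuous path are defined by integration by parts.
The next lemma says that the test falls silent when there is no signal.

\begin{lemma}\label{l:silent}
Let $W$ be a Brownian motion. Almost surely, for every integer $q\ge1$,
\[
 \sup_{|r|\le q}\Big[\int_q^tk(v-r)\,dW(v)-\frac12V(t-r)-\log\eps(t-r)\Big]
 \to-\infty\quad\text{as }t\to\infty .
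\]
\end{lemma}

\bpf By a time change, $\int_0^tk\,dW-\frac12V(t)=L(V(t))$ for a Brownian
motion $B$. By \eqref{incr} and \eqref{V} this is at most
$L(N(t))+(K+3)\ph(N(t))$. So \eqref{F} gives the claim for $r=0$. The functions
$V$ and $\log\eps$ are Lipschitz, so shifting them by $r$ costs a bounded
amount. Finally, by the stochastic Fubini theorem and continuity in $(r,t)$,
\[
 \sup_{|r|\le q,\ t\ge q}\Big|\int_q^t\big(k(v-r)-k(v)\big)dW(v)\Big|
 \le\int_{-q}^q\sup_{t\ge q}\Big|\int_q^tk'(v-z)\,dW(v)\Big|\,dz .
\]
The right side has finite mean by Doob's inequality. \epf

\subsection{The Drift}

All quantities below are functionals of a path $X$ and commute with time
shifts. A functional with superscript $-$ is the one with superscript $+$
evaluated at $-X$. Let $\theta(t)$ be $X(t)$ truncated to $[-5,5]$, and let
$\chi(z)$ be $z$ truncated to $[0,1]$. Put $\Gamma(t)=\max_{[t-3,t]}|X|$.

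For $v<t$ let $\kappa(v,t)$ be the mean of $\theta$ over $[v-\ell(t-v),v]$,
truncated to $[-1,1]$. The signal is
\[
 g(t)=\frac12\int_0^\infty\kappa(t-u,t)\,|k'(u)|\,du .
\]
Let $g_r(t)$ be the same expression with $\kappa(v,t)$ replaced by $-1$ for
$v<r$. Both $g$ and $g_r$ take values in $[-\frac12,\frac12]$.

For $r<t$ we measure how firmly the path is positive on $[r,t]$ by
\[
 M^+(r,t)=\inf_{r\le u<v\le t}\big[R_t(u,v)-2-e^{u-t}\big],\qquad
 R_t(u,v)=\frac{\int_u^v\theta+\ell(t-v)}{v-u}.
\]
For $r\le t-3$ define
\begin{align*}
 b^+(r,t)&=\chi\big(1+M^+(2r-t,r)\big)\;
   \chi\Big(3-2\sup_{r+1\le s\le t}e^{s-r}M^+(r,s)\Big),\\
 \Lambda^+(r,t)&=\int_r^tk(v-r)\Big[dX(v)+\big(X(v)-g_r(v)-p_{r+1}(v)\big)dv\Big]
   -\frac12V(t-r),\\
 w^+(r,t)&=b^+(r,t)\;\chi\big(\Lambda^+(r,t)-\log\eps(t-r)\big)\;
   \chi\big(1000\,\Gamma(t)-\lambda(t-r)\big).
\end{align*}
The factor $b^+$ indicates a wall: the path was positive before $r$ and has not
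recovered since. The other two factors of $w^+$ are the test and the condition
that $|X|$ be large. The push from the walls after time $r_0$ is
$p_{r_0}=p_{r_0}^+-p_{r_0}^-$, where
\[
 p^\pm_{r_0}(t)=\sup_{r_0\le r\le t-3}20\,\lambda(t-r)\,w^\pm(r,t)
 \Big(1-\sup_{r_0\le r'\le r}w^\mp(r',t)\Big)
\]
and an empty supremum is $0$. The last factor lets an older wall overrule
younger walls of the opposite sign. We set $p=p_{-\infty}$ and
\begin{equation}\label{drift}
 a(\pi_tX)=-X(t)+g(t)+p(t).
\end{equation}
This drift is odd. Directly from the definition, for $r_0\le r_1$,
\begin{equation}\label{mono}
 p_{r_0}(t)\ge p_{r_1}(t)\quad\text{if }w^-(r,t)=0\text{ for all }
 r\in[r_0,r_1),\ r\le t-3 .
\end{equation}

The definition is not circular, because $\Lambda^\pm(r,t)$ involves only
weights $w^\pm(r',v)$ with $v-r'\le t-r-1$. The functionals $\kappa$ and
$M^\pm$ are $1$-Lipschitz in the supremum norm of $X$. Also $M^\pm$ is
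continuous in $(r,t)$, as one sees by mapping $[r,t]$ affinely onto $[0,1]$ and
using the concavity of $\ell$. Induction on $\lceil t-r\rceil$ now shows that
$w^\pm(r,t)$ is continuous in $(r,t)$, that
\begin{equation}\label{local}
 w^\pm(r,t)\ \text{ depends only on the restriction of $X$ to }[2r-t,t],
\end{equation}
and that it is Lipschitz in the supremum norm of this restriction, uniformly
for bounded $t-r$.

The weights vanish unless $\lambda(t-r)<1000\,\Gamma(t)$. Therefore
\begin{equation}\label{linear}
 |p(t)|\le20000\,\Gamma(t),
\end{equation}
and on any set where $\Gamma(t)$ is bounded, $p(t)$ is a Lipschitz function of
a segment of fixed length. The signal is continuous on $C^-$ by dominated
convergence, and it is Lipschitz in the supremum norm. Its Lipschitz constant
in $\|\cdot\|_\rho$ is at most $\int_0^\infty(1+(2u)^\rho)|k'(u)|\,du$, which
is finite if $\K(t)=O(t^{-2\alpha})$ and $\rho<\alpha$. For a fixed past the
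drift is thus locally Lipschitz and of linear growth as a function of the
future, so there is a unique global strong solution. This proves part 1 of
Theorem \ref{thm:two}.

\subsection{Clean Times}

Call a time $s$ \textsc{clean} if $M^+(r,s)\ge0$ for all $r<s$. For $m\ge1$
call it \textsc{$m$-clean} if $M^+(r,s)\ge\frac32e^{r-s}$ for all $r\le s-m$.
An $m$-clean time is clean. The same notions for $-X$ are called
\textsc{negatively} clean and \textsc{negatively} $m$-clean.

\begin{lemma}\label{l:clean}
Let $s$ be clean and $t\ge s$. Then $X(s)\ge2$, and the following hold.
\begin{enumerate}
\item $\kappa(v,t)=1$ for $v<s$.
\item $b^-(r,t)=0$ for $r\le(s+1)\wedge(t-3)$. If $s$ is $m$-clean, then also
$b^+(r,t)=0$ for $r\le(s-m)\wedge(t-3)$.
\item If $t\ge s+1$ and $M^+(s,t)\ge e^{s-t}$, then $t$ is $(t-s+1)$-clean.
\end{enumerate}
\end{lemma}

\bpf Since $s$ is clean, $\int_u^v\theta\ge2(v-u)-\ell(s-v)$ for
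$u<v\le s$. This gives $X(s)\ge2$ and part 1.

For part 2 put $z=t-r\ge3$. The integral of $\theta$ over $[r-z,r]$ is at least
$z$ if $r\le s$, and at least $2(z-1)-5\ge-z$ if $s<r\le s+1$. In both cases
$M^-(r-z,r)\le-1$, so the first factor of $b^-(r,t)$ vanishes. If $s$ is
$m$-clean and $r\le s-m$, the second factor of $b^+(r,t)$ vanishes.

For part 3 let $r\le s-1$ and $r\le u<v\le t$. If $u\ge s$, then
\[
 R_t(u,v)-2-e^{u-t}\ge e^{s-t}\ge e\cdot e^{r-t}.
\]
If $v\le s$, then $R_t(u,v)\ge R_s(u,v)$ and
\[
 R_s(u,v)-2-e^{u-t}\ge e^{u-s}-e^{u-t}\ge(e-1)e^{r-t}.
\]
If $u<s<v$, then $R_t(u,v)$ is a convex combination of $R_s(u,s)$ and
$R_t(s,v)$, and the two bounds apply because $e^{u-t}\le e^{s-t}$. Since
$e-1>\frac32$, part 3 follows. \epf

The main estimate is that a solution passes from one clean time to the next in
finite mean time. Let $(\F_t)$ be the filtration of the solution. From now on
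$C_0$ denotes constants which depend only on $\K$.

\begin{lemma}\label{l:return}
Let $X$ solve \eqref{sde} on $[0,\infty)$ with the drift \eqref{drift}. Let
$s\ge0$ be a finite stopping time which is almost surely clean, and put
$\tau=\inf\{t\ge1:M^+(s,s+t)\ge e^{-t}\}$. Then
\[
 \PP\{\tau>t\,|\,\F_s\}\le\frac{C_0}{t\log^3t},\qquad t\ge2 .
\]
\end{lemma}

\bpf Shift time so that $s=0$. We may assume that $t$ is large. Put
\[
 T=\ell(t)/100,\qquad\lambda=\lambda(t),\qquad h=(\lambda+1)/1000,
 \qquad U(v)=\int_0^ve^{z-v}dW(z).
\]
By \eqref{ell} we have $t^{1/3}/200\le T\le t/100$, and so
$20\lambda(T)\ge11\lambda$. Consider three events which depend only on the
noise after time $0$:
\begin{enumerate}
\item[(a)] $\int_0^vk\,dW+\frac12V(v)\ge1+\log\eps(T)$ for all $v\ge0$;
\item[(b)] $|U|\le4\lambda$ on $[0,t]$;
\item[(c)] $W(j+10^{-4})-W(j)>\lambda/200$ for some integer $j\in[T+3,2T-1]$.
\end{enumerate}
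By the maximal inequality for the martingale
$\exp\{-\int_0^vk\,dW-\frac12V(v)\}$, event (a) fails with probability at most
$e\,\eps(T)$. Write $\phi=\ph(N(t))$. Then $T\ge t/(100\phi^2)$, and the
concavity of $N$ gives $1+N(T)\ge(T/t)\phi^3\ge\phi/100$. Therefore
\[
 \eps(T)\le\frac{100\phi^2}t\,e^{-(\phi/100)^{1/3}}\le\frac{C_0}{t\phi^9}
 \le\frac{C_0}{t\log^3t},
\]
where we used $N(t)\ge\log t$. The Gaussian bound on unit intervals shows that
(b) fails with probability at most $C_0te^{-8\lambda^2}\le C_0t^{-7}$. The
increments in (c) are independent, and each exceeds $\lambda/200$ with
probability $\PP\{B(1)>\lambda/2\}\ge t^{-1/4}$. So (c) fails with probability
at most $\exp\{-(T-5)t^{-1/4}\}$. It remains to show that (a), (b) and (c)
together imply $\tau\le t$. Suppose that they hold and that $\tau>t$.

By Lemma \ref{l:clean} and \eqref{mono}, for $v\ge0$,
\[
 g(v)-g_0(v)=k(v),\qquad p(v)\ge p_1(v)\ge-20\lambda(v).
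\]
Since $dX+X\,dv=(g+p)\,dv+dW$, it follows that
$\Lambda^+(0,v)\ge\int_0^vk\,dW+\frac12V(v)$. By (a) and the monotonicity of
$\eps$, the test factor in $w^+(0,v)$ equals $1$ for $v\ge T$. Also
$b^+(0,v)=1$ for $3\le v\le t$, because $0$ is clean and $\tau>t$. Hence
$w^+(0,v)=1$ whenever $v\in[T,t]$ and $\Gamma(v)\ge h$. As $w^-(r,v)=0$ for
$r\le0$, at such times $p^-_{-\infty}(v)=0$ and
\begin{equation}\label{push}
 p(v)\ge20\lambda(v)\ge11\lambda .
\end{equation}

There is a time $v_0\in[T,2T]$ with $|X(v_0)|\ge h$. Otherwise \eqref{linear}
would bound the drift by $21\lambda$ on $[T+3,2T]$, and each increment in (c)
would be at most $2h+21\cdot10^{-4}\lambda<\lambda/200$. Thus $\Gamma\ge h$ on
$[v_0,v_0+3]$. If $\Gamma\ge h$ on $[v_0,v]$ for some $v\in[v_0+3,t]$, then
\eqref{push} gives
\begin{align*}
 X(v)&=e^{-v}X(0)+\int_0^ve^{z-v}\big(g(z)+p(z)\big)dz+U(v)\\
 &\ge11\lambda(1-e^{-3})-20\lambda e^{-3}-\tfrac12-4\lambda\ge5\lambda .
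\end{align*}
This keeps $\Gamma\ge h$ for three more units of time. By induction
$X\ge5\lambda$ on $[v_0+3,t]$, and in particular $\theta=5$ on $[3T,t]$.

Now let $0\le u<v\le t$. If $u\ge3T$, then $R_t(u,v)\ge5$. If $u<3T$, then
\[
 \int_u^v(\theta-4)+\ell(t-v)\ge(v-30T)+(\ell(t)-v)\ge0,
\]
so $R_t(u,v)\ge4$. Hence $M^+(0,t)\ge1$, which contradicts $\tau>t$. \epf

\subsection{Existence of Two Stationary Solutions}

Let $\Cl_m^+$ be the set of pasts with an $m$-clean time in $[-m,0]$, and let
$\Cl_m^-=-\Cl_m^+$. These sets increase with $m$. They are closed, because
being $m$-clean is a family of non-strict inequalities between continuous
functions of $(x,s)$, and $[-m,0]$ is compact.

Start the solution from the constant past $x\equiv5$, for which $s_0=0$ is
$1$-clean. Put $s_{j+1}=s_j+\tau_j$, where $\tau_j$ is the time in Lemma
\ref{l:return} for $s=s_j$, and put $\tau_{-1}=0$. The infimum which defines
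$\tau_j$ is attained, since the defining inequalities pass to decreasing limits
in $t$. By Lemma \ref{l:clean} each $s_j$ is $(\tau_{j-1}+1)$-clean. So for
$t\in[s_j,s_{j+1}]$, with $m_j=\tau_{j-1}+\tau_j+1$, we have
\[
 \pi_tX\in\Cl^+_{m_j},\qquad|p(t)|\le20\lambda(m_j).
\]
Lemma \ref{l:return} gives $\E[\tau_j\log(2+m_j)]\le C_0$. The intervals with
$j\le T$ cover $[0,T]$, since $\tau_j\ge1$. Hence for $T\ge1$ and $m\ge2$,
\begin{equation}\label{averages}
 \frac1T\int_0^T\E\,p(t)^2dt\le C_0,\qquad
 \frac1T\int_0^T\PP\{\pi_tX\notin\Cl_m^+\}\,dt\le\frac{C_0}{\log m}.
\end{equation}
By variation of constants the first bound also holds for $X(t)^2$, and
therefore for $a(\pi_tX)^2$.

We now use the Krylov--Bogolyubov argument, as in \cite{IN,BM}. Shift $(X,dW)$
by a time uniformly distributed on $[0,T]$. The mean square bounds on $X$ and
on the drift make the resulting laws tight as $T\to\infty$. Any limit point is
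stationary, and it solves \eqref{sde} because $a$ is continuous on $C^-$. Since
the sets $\Cl_m^+$ are closed, \eqref{averages} shows that its past lies in
$\bigcup_m\Cl_m^+$ almost surely. Let $Q_+$ be an ergodic component with the
same property, and let $Q_-$ be its image under $X\mapsto-X$.

\begin{lemma}\label{l:typical}
There is $m_0$ such that, $Q_+$-almost surely, $[3t/4,t]$ contains an
$m_0$-clean time for all large $t$. Moreover $\E_{Q_+}\theta(0)>2$.
\end{lemma}

\bpf Choose $m_0$ with $Q_+\{\pi_0X\in\Cl^+_{m_0}\}>0$. The times $t$ with
$\pi_tX\in\Cl^+_{m_0}$ have a positive limiting density, which gives the first
claim. Let $S(t)=\int_0^t(\theta-2)$. At a clean time $S$ strictly exceeds all
its earlier values. So $\sup_{u\le t}S(u)$ is finite, and its increments are
stationary, nonnegative and not identically zero. It therefore grows linearly.
Since $S(t)/t\to\E_{Q_+}\theta(0)-2$, this limit is positive. \epf

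In particular $Q_+\ne Q_-$. The same density argument applies as $t\to-\infty$
and puts an $m_0$-clean time in $[2t,t]$. By Lemma \ref{l:clean},
$p(t)=O(\sqrt{\log|t|})$. By stationarity
$X(t)=\int_{-\infty}^te^{v-t}[(g+p)\,dv+dW(v)]$, so $X(t)$ obeys the same
bound. This proves part 2 of Theorem \ref{thm:two}.

\subsection{Decay of Memory}

\begin{lemma}\label{l:memory}
For $Q_\pm$-almost every future $y$ and all integers $m,n\ge1$ there is a
finite time $t_0$ with the following property. Let $x\in\Cl_m^+\cup\Cl_m^-$
satisfy $x(0)=y(0)$ and $|x|\le n$ on $[-2m,0]$. Then the path $X=x\cat y$ has
\[
 w^+(r,t)=w^-(r,t)=0\qquad\text{for all }t\ge t_0\text{ and }r<t/2 .
\]
\end{lemma}

\bpf By symmetry we may take $y=\pi_+X^0$, where $X^0$ is a $Q_-$-typical path
with noise $W$. Let $g^0$ and $p^0$ be its signal and push. Quantities without
the superscript $0$ refer to $X$. Below, ``large'' never depends on $x$ or $r$.
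By Lemma \ref{l:typical} there is $q\ge2m$ such that
\begin{equation}\label{q}
 \int_0^v(-\theta-2)\ge14m+1\qquad\text{for all }v\ge q .
\end{equation}
For $r<-2m$ we have $b^\pm(r,t)=0$ by Lemma \ref{l:clean}, whichever of the
sets $\Cl_m^\pm$ contains $x$. Three cases remain.

\emph{Negative walls with $-2m\le r<t/2$.} For large $t$ the path $X^0$ has a
negatively $m_0$-clean time $s\in[3t/4,t]$. We claim that
$M^-(r,s)\ge\frac32e^{r-s}$ for $X$ as well. The pairs $u<v$ with $u\ge0$
contribute the same values as for $X^0$. For $-2m\le u<0$ and large $t$ we have
\[
 \int_u^v(-\theta-2)+\ell(s-v)\ge1 .
\]
For $v\ge q$ this follows from \eqref{q} and $|\theta|\le5$, and for $v<q$ it
follows from $\ell(s-q)\to\infty$. Such a pair contributes at least
$(s+2m)^{-1}-e^{-s}\ge\frac32e^{-s}\ge\frac32e^{r-s}$, since $r\le u<0$. The
claim follows, and so $b^-(r,t)=0$.

\emph{Positive walls with $q\le r<t/2$.} The interval $[2r-t,r]$ contains $0$,
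and $\int_0^r\theta<0$ by \eqref{q}. Hence $M^+(2r-t,r)\le-2$ and $b^+(r,t)=0$.

\emph{Positive walls with $-2m\le r<q$.} We show that the test is silent. For
$v'\ge v/2$ the value $\kappa(v',v)$ depends only on $y$. For $v'<v/2$ and
large $v$ its value along $X^0$ is $-1$, by Lemmas \ref{l:clean} and
\ref{l:typical}. Thus $g^0(v)\le g_r(v)$ for large $v$. Also, for large $v$,
\[
 p^0(v)=p^0_{v/2}(v)=p_{v/2}(v)\le p_{r+1}(v).
\]
The first equality follows from the same two lemmas, the second from
\eqref{local}, and the inequality from \eqref{mono} and the first case. Let
$q'\ge q$ be an integer beyond which both comparisons hold. On $[0,\infty)$ we
have $dX+X\,dv=(g^0+p^0)\,dv+dW$. The part of the integral in $\Lambda^+(r,t)$
over $[r,q']$ is bounded by a number $K'$ independent of $x$ and $r$, because
$|x|\le n$ on $[-2m,0]$ and $|p_{r+1}(v)|\le20\lambda(v-r)$. Therefore
\[
 \Lambda^+(r,t)\le K'+\int_{q'}^tk(v-r)\,dW(v)-\frac12V(t-r).
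\]
By Lemma \ref{l:silent} the right side is below $\log\eps(t-r)$ for large $t$,
and then $w^+(r,t)=0$. \epf

\bpf[Completion of Proof of Theorem \ref{thm:two}] Put
\[
 \A_n=\bigcup_{m\le n}\big\{x\in\Cl_m^+\cup\Cl_m^-:\ |x|\le n\text{ on }[-2m,0]\big\}.
\]
These sets increase, and their union has full measure under $Q_\pm$. For given
$n$ and $t_n$, consider the futures for which Lemma \ref{l:memory} holds with
$t_0=t_n$ for all $m\le n$. They form a coanalytic, hence universally
measurable, set. For large $t_n$ it contains a Borel set $F_n$ of probability
at least $1-2^{-n}$ under both $Q_+$ and $Q_-$. The sets
$\B_n=\bigcap_{j\ge n}F_j$ increase to a set of full measure.

Let $x_1,x_2\in\A_n$ and $y\in\B_n$ have a common value at $0$. For $t\ge t_n$
both paths have $p(t)=p_{t/2}(t)$, which depends only on $y$ by \eqref{local}.
Define $u_t$ by $u_t+\ell(u_t)=t$. For $u\le u_t$ the value $\kappa(t-u,t)$
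also depends only on $y$. By \eqref{k},
\[
 |D(t)|\le\int_{u_t}^\infty|k'(u)|\,du=k(u_t)\le\K(t)^{1/2}.
\]
For $t\le t_n$ only walls $r\ge-2n$ have nonzero weight, so
$|D(t)|\le1+40\lambda(2n+t_n)$. This proves part 3. Together with Lemma
\ref{l:concave} it proves the theorem. \epf

\section{A Basic Example}

Here is a version of the first example in \cite{BM} with power-law memory. Let
$d=1$ and $a(x)=-x(0)(1+\Psi(x))$, where $\Psi\ge0$ is bounded and Borel.
Assume that $|\Psi(x)-\Psi(x')|\le b/\sqrt t$ whenever $x=x'$ on $[-t,0]$ and
$t\ge1$. For instance, one may take
\[
 \Psi(x)=\frac b2\int_1^\infty f(x(-s))\,s^{-3/2}ds
\]
with any Borel function $f:\R\to[0,1]$. Then $|D(t)|^2\le b^2y(t)^2/t$ for
$t\ge1$. This bound is not integrable along typical futures, and it is not
uniform in $y$.

It\^o's formula gives $d(X^2)\le(1-2X^2)\,dt+2X\,dW$, so $\E X(0)^2\le\frac12$
for every ergodic stationary solution. Take $\A_n=C^-$ and $\G=C$. For every
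$n$ let $\B_n$ consist of the futures with
$\limsup_TT^{-1}\int_0^Ty^2\le\frac12$. This set has full probability under
every stationary solution. On it, integration by parts gives
$\int_0^T|D|^2\le(b^2/2+o(1))\log T$. By Theorems \ref{thm:unique} and
\ref{thm:explicit}, there is at most one stationary solution when $b<2$.

\section{Application to Markov Processes}

For stochastic PDEs the argument of \cite{BM} is now usually applied through
asymptotic coupling \cite[Theorem 1.1]{HMS}. Lemma \ref{l:kac} does not use the
form of \eqref{sde}, and it extends that criterion as well. Consider a Markov
process with continuous paths in a complete separable metric space
$(\mathbb X,\varrho)$, and let $P_u$ be its law when started at $u$.

\begin{theorem}\label{thm:markov}
Let $\mu_1$ and $\mu_2$ be ergodic invariant probability measures. Suppose that
for every $(u_1,u_2)$ in a set of positive $\mu_1\otimes\mu_2$-measure there
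are continuous processes $U^1,U^2$ and a measurable process $Z\ge0$, defined on
one probability space, with the following properties.
\begin{enumerate}
\item The law of $U^1$ is absolutely continuous with respect to $P_{u_1}$.
\item $\E[Z_t;U^2\in F]\le P_{u_2}(F)$ for every $t$ and every event $F$ which
depends only on the path on $[0,t]$.
\item With positive probability, both
$\frac1T\int_0^T(\varrho(U^1_t,U^2_t)\wedge1)\,dt\to0$ and
$\int_0^\infty Z_t\,dt=\infty$.
\end{enumerate}
Then $\mu_1=\mu_2$.
\end{theorem}

\bpf If not, choose a bounded Lipschitz function $f$ with
$\int f\,d\mu_2<0<\int f\,d\mu_1$. Let $\tau_c$ be the first time at which the
integral of $f$ along a path reaches $-c$. By Lemma \ref{l:kac}, the Markov
property and the ergodic theorem, we can choose a pair $(u_1,u_2)$ in the given
set with two properties. Every $\tau_c$ has finite mean under $P_{u_2}$, and
the time averages of $f$ tend to $\int f\,d\mu_1$ under $P_{u_1}$. By property
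2, $\E\int_0^{\tau_c(U^2)}Z_t\,dt<\infty$ for every $c$. On the event in
property 3 the averages of $f(U^2)$ have a positive limit almost surely, so
$\tau_c(U^2)=\infty$ for some integer $c$. This is a contradiction. \epf

If the law of $U^2$ has a density $\Phi$ with respect to $P_{u_2}$, then
$Z_t\equiv1/\Phi(U^2)$ satisfies property 2, and we recover the usual
criterion. In applications $U^2$ solves a well-posed equation whose noise is
shifted by an adapted control, and $Z$ is the Girsanov density which removes
the control. By Lemma \ref{l:dichotomy} the total energy of the control need
not be finite. It is enough that its energy up to time $T$ be bounded by a slow
function of $T$.

\end{document}
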